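\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{df}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Recovery in Quasi Shift-Invariant Spaces]{Necessary and Sufficient Conditions for Recovery in Quasi Shift-invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the stable families of kernels $(\phi_n)$ whose interpolants on a separated set $\Y\subset\R^d$ converge to every function in a quasi shift-invariant space $V(\psi,\X)$. On complete interpolating sequences, stability is automatic for kernels with bell-shaped Fourier transform, and the characterization is explicit. For such sequences we also determine the pairs $\X,\Y$ which admit stable recovery when $\wh\psi$ is positive exactly on $(-\sigma,\sigma)$. If $\sigma>3\pi/2$ then $\Y=\X$ is forced, and $3\pi/2$ is sharp. Without stability, both the characterization and this rigidity are shown to be false.
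\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of sampling theory is that a function can be rebuilt from its samples by kernels quite unlike the one which defines its class. Schoenberg \cite{Schoenberg} showed that a function in the Paley--Wiener space $PW_\pi$ is the limit of its cardinal spline interpolants as their degree grows. Lyubarskii and Madych \cite{LM} replaced the integers by any complete interpolating sequence (CIS), Schlumprecht and Sivakumar \cite{SS} replaced splines by Gaussians, and Ledford \cite{L} gave sufficient conditions on general families of kernels.

Hamm and Ledford \cite{HL} carried this program over to the \emph{quasi shift-invariant spaces}
\[
V(\psi,\X):=\Big\{\sum_{x\in\X}c_x\psi(\cdot-x):c\in\ell_2(\X)\Big\}.
\]
They interpolate $f\in V(\psi,\X)$ on a second set $\Y$ by elements of $V(\phi_n,\Y)$. Their main result \cite[Theorem 4 and Corollary 4]{HL} is that the interpolants converge to $f$ in $L_2$ and uniformly, provided $\X$ and $\Y$ are CISs and the kernels satisfy four conditions (B1)--(B4), which we recall in Section \ref{sect_recovery}. They also exhibit one pair $\X\neq\Y$ for which recovery is impossible, and point out that their method does not reach more general point sets. This leaves two problems.

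\begin{problem}\label{P1}
Exactly which families $(\phi_n)$ recover $V(\psi,\X)$ from its samples on $\Y$?
\end{problem}

\begin{problem}\label{P2}
For which pairs $\X,\Y$ does such a family exist?
\end{problem}

We answer Problem \ref{P1} for arbitrary separated sets in $\R^d$ under a stability condition (S), which is weaker than (B1) and (B2) (Theorem \ref{thm_main}). In the setting of \cite{HL}, (B3) and (B4) are replaced by one weaker condition which is necessary and sufficient (Theorem \ref{thm_cis}). For kernels with bell-shaped Fourier transform on a CIS, such as Gaussians, inverse multiquadrics and Mat\'ern kernels, no side condition remains (Theorem \ref{thm_bell}). In particular, we find which of these families recover $PW_\pi$, and we prove an inverse theorem: if $\wh\psi>0$ and $\X$ is not periodic, then recovery occurs exactly when $\Y=\X$ and the renormalized $\wh{\phi_n}$ converge to $\wh\psi$ away from the origin.

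The answer to Problem \ref{P2} depends on the bandwidth of $\psi$. When $\wh\psi$ is positive exactly on $(-\sigma,\sigma)$, Theorem \ref{thm_pairs} describes all pairs of CISs which admit stable recovery. If $\sigma>3\pi/2$ the two sequences must coincide, whereas for $\sigma\le3\pi/2$ they may be disjoint (Corollary \ref{cor_threshold}).

One would like to dispense with (S) altogether. We can do so when $\Y=\Z$ (Theorem \ref{thm_cardinal}), but in general our conclusions are false without it. Most strikingly, the Gaussian shift-invariant space is recovered by an unstable family on a CIS disjoint from $\Z$ (Theorem \ref{thm_wild}).

Later work on these spaces has concentrated on a fixed generator; see \cite{GRS,BBG,UZ1} for sampling and interpolation, and \cite{UZ2} for stability of the translates. We know of no earlier characterization of recovery on nonuniform sets. In several variables, the recovery theorems of \cite{BSS,Hamm} for bandlimited functions assume a Riesz basis of exponentials. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} have now shown that balls in $\R^d$, $d\geq2$, have no such basis. Proposition \ref{prop_flat} needs only a set of sampling, and so applies to balls.

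Section \ref{sect_prelim} collects the tools, and Section \ref{sect_interp} bounds the interpolation operators. The recovery criteria are proved in Section \ref{sect_recovery} and illustrated in Section \ref{sect_examples}. Section \ref{sect_pairs} treats Problem \ref{P2}, Section \ref{sect_inverse} treats bell-shaped kernels, and Section \ref{sect_unstable} treats families which need not be stable. We close with some remarks. Results of \cite{HL} are numbered as in the arXiv version.

\section{Preliminaries}\label{sect_prelim}

We use the unitary Fourier transform $\wh f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}dx$, and write $e_y(\xi):=e^{-iy\cdot\xi}$. Put $Q_k:=[-\pi,\pi)^d+2\pi k$ for $k\in\Z^d$, and $\T:=Q_0$ when $d=1$. Norms of sequences are $\ell_2$ norms, and infima of functions are essential infima. Positive constants $c,C$ may change from line to line, but never depend on the interpolating kernel or on its index $n$. Families with a continuous parameter $\alpha$ are covered by taking arbitrary sequences $\alpha_n\to\infty$.

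\subsection{Function Spaces}
We need the amalgam norms
\[
\|F\|_W:=\sum_k\|F\|_{L_\infty(Q_k)},\qquad\|F\|_{W_2}:=\sum_k\|F\|_{L_2(Q_k)}.
\]
Let $\A$ be the space of $f$ with $\|f\|_\A:=\|\wh f\|_{W_2}<\infty$. This norm dominates those of $\wh f$ in $L_1$ and $L_2$. Hence convergence in $\A$ implies uniform convergence, and convergence in $L_p$ for all $2\le p<\infty$.

Let $\Y\subset\R^d$ be separated. For $a\in\ell_2(\Y)$ put $U_a:=\sum_ya_ye_y$, and let $\E_\Y$ be the set of these functions. By the Plancherel--P\'olya inequality, $\|U_a\|_{L_2(Q_k)}\le C\|a\|$ for all $k$, where $C$ depends only on $d$ and the separation. Consequently, for $f\in\A$,
\begin{equation}\label{eq_bessel}
\begin{gathered}
\|FU_a\|_{W_2}\le C\|F\|_W\|a\|,\qquad\|f|_\Y\|\le C\|f\|_\A,\\
\int\wh f\,\overline{U_a}=(2\pi)^{d/2}\sum_yf(y)\overline{a_y}.
\end{gathered}
\end{equation}
For a bounded measurable set $\Omega$, $PW_\Omega$ is the space of $f\in L_2$ with $\wh f=0$ off $\Omega$; thus $PW_\pi=PW_\T$. We call $\Y$ a \emph{set of sampling} for $PW_\Omega$ if $\|f\|_{L_2}\le C\|f|_\Y\|$ on this space.

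When $d=1$ and $p>0$, put $P_pF:=\sum_kF(\cdot+2\pi k/p)$. Parseval's identity gives
\begin{equation}\label{eq_parseval}
\|f|_{x+p\Z}\|=p^{-1/2}\big\|P_p(\wh f\,\overline{e_x})\big\|_{L_2(0,2\pi/p)},\qquad f\in\A.
\end{equation}

\subsection{Complete Interpolating Sequences}
A set $\Y\subset\R$ is a CIS if $f\mapsto f|_\Y$ is an isomorphism of $PW_\pi$ onto $\ell_2(\Y)$, or equivalently if $(e_y)_{y\in\Y}$ is a Riesz basis for $L_2(\T)$. Kadec's theorem says that $(y_j)_{j\in\Z}$ is a CIS if $\sup_j|y_j-j|<1/4$; see \cite{Young} for these facts. A CIS is separated, and for every interval $J$ of length $2\pi$,
\begin{equation}\label{eq_riesz}
C_\Y^{-1}\|a\|\le\|U_a\|_{L_2(J)}\le C_\Y\|a\|.
\end{equation}
As in \cite{LM,HL}, $E_\Y u$ denotes the unique element of $\E_\Y$ which agrees with $u$ on $\T$.

Let $L_y\in PW_\pi$ equal $1$ at $y$ and $0$ on the rest of $\Y$. By uniqueness it is real on $\R$. Fix $y_0\in\Y$, and define the \emph{generating function}, its Fourier transform, and its spectrum by
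\[
G_\Y(z):=(z-y_0)L_{y_0}(z),\qquad\Gamma_\Y:=\wh{G_\Y},\qquad\Sigma_\Y:=\supp\Gamma_\Y.
\]
Then $\Gamma_\Y$ lies in the Sobolev space $H^{-1}(\R)$, $\Sigma_\Y\subset[-\pi,\pi]$, and $\Gamma_\Y(-s)=\overline{\Gamma_\Y(s)}$. The last part of the following lemma uses a classical argument from the theory of mean periodic functions (cf.\ \cite{Kahane}).

\begin{lemma}\label{lem_gen}
Let $\Y$ be a CIS.
\begin{enumerate}[(i)]
\item If $\Gamma\in H^{-1}(\R)$ is supported in $[-\pi,\pi]$ and its inverse Fourier transform vanishes on $\Y$, then $\Gamma$ is a multiple of $\Gamma_\Y$.
\item The zero set of $G_\Y$ is $\Y$, and $\pm\pi\in\Sigma_\Y=-\Sigma_\Y$.
\item If $v$ is smooth near $\Sigma_\Y$, then $v\Gamma_\Y=0$ if and only if $v=0$ on $\Sigma_\Y$.
\item Let $\tau>0$. A function $u\in L_2(-\pi-\tau,\pi+\tau)$ is the restriction of an element of $\E_\Y$ if and only if $\Gamma_\Y*u=0$ on $(-\tau,\tau)$.
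\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F$ be the inverse transform. By the Paley--Wiener theorem $F(z)/(z-y_0)$ is in $PW_\pi$. It vanishes on $\Y\setminus\{y_0\}$, so it is a multiple of $L_{y_0}$.

(ii) A zero $\zeta\notin\Y$ would give the nonzero function $G_\Y(z)/(z-\zeta)\in PW_\pi$, vanishing on $\Y$. If the symmetric set $\Sigma_\Y$ lay in $[-\pi+\eps,\pi-\eps]$, then $G_\Y(z)\sin(\eps z)/z$ would be such a function.

(iii) If $v\Gamma_\Y=0$, then $\Gamma_\Y$ vanishes on the open set where $v\ne0$. For the converse we may take $v$ real. If $g$ is a real test function supported where $v$ is smooth, then $u=vg$ vanishes on $\Sigma_\Y$. The functions $\operatorname{sgn}(u)(|u|-\eps)_+$ vanish near $\Sigma_\Y$ and tend to $u$ in $H^1$ as $\eps\to0$. Hence $\Gamma_\Y$ annihilates $u$.

(iv) Necessity follows from $\Gamma_\Y*e_y=\sqrt{2\pi}\,G_\Y(y)e_y=0$. Conversely, for $|t|<\tau$ expand $u=\sum a_y(t)e_y$ on $\T+t$. Then $\sqrt{2\pi}\,a_y(t)=e^{iyt}(\wh{L_y}*u)(t)$. By (i), $\wh{L_y}{}'+iy\wh{L_y}$ is a multiple of $\Gamma_\Y$. So the distributional derivative of the continuous function $a_y$ is a multiple of $e^{iyt}(\Gamma_\Y*u)(t)=0$, and the coefficients do not depend on $t$.
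\end{proof}

\section{Interpolation}\label{sect_interp}

Throughout, $\X,\Y\subset\R^d$ are separated, and $\Omega$ is a fixed bounded measurable set, possibly empty, such that $\Y$ is a set of sampling for $PW_\Omega$. Whenever $\Y$ is assumed to be a CIS, we take $d=1$ and $\Omega=\T$.

\subsection{Existence of Interpolants}
A \emph{generator} is a function $\psi$ with $\wh\psi\ge0$ and $\|\wh\psi\|_W<\infty$. The Fourier transforms of the elements of $V(\psi,\X)$ form the set $\wh\psi\,\E_\X$. By \eqref{eq_bessel}, $V(\psi,\X)\subset\A$, and finite sums of translates are dense in it for the norm of $\A$.

For $d=1$ we call $\psi$ \emph{regular} if $\delta_\psi:=\inf_\T\wh\psi>0$, and we then put $C_\psi:=\delta_\psi^{-1}\|\wh\psi\chi_{\T^c}\|_W$. These are the generators satisfying (A1) and (A2) of \cite{HL}. If $\X$ is a CIS, then $V(\psi,\X)$ is the closed span of the translates \cite[Proposition 2]{HL}, which is the definition used there.

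\begin{df}
A generator $\phi$ is an \emph{interpolator} for $\Y$ if
\[
\lambda_\phi:=\inf_{\|a\|=1}\int\wh\phi\,|U_a|^2>0.\qquad\text{We then put}\quad\kappa_\phi:=\lambda_\phi^{-1}\|\wh\phi\chi_{\Omega^c}\|_W.
\]
\end{df}

For an interpolator, the form $\int\wh\phi\,U_a\overline{U_b}$ is bounded and coercive on $\ell_2(\Y)$. So for each $f\in\A$ there is a unique $a\in\ell_2(\Y)$ such that
\begin{equation}\label{eq_normal}
\int(\wh f-\wh\phi\,U_a)\overline{U_b}=0,\qquad b\in\ell_2(\Y).
\end{equation}
By \eqref{eq_bessel}, $I_\phi f:=\sum_ya_y\phi(\cdot-y)$ is the unique element of $V(\phi,\Y)$ which agrees with $f$ on $\Y$. Neither $I_\phi$ nor $\kappa_\phi$ changes when $\phi$ is multiplied by a positive constant.

\subsection{Bounds for the Interpolation Operators}

\begin{lemma}\label{lem_sampling}
For $f\in\A$, we have $\|f\|_\A\le C\big(\|f|_\Y\|+\|\wh f\chi_{\Omega^c}\|_{W_2}\big)$.
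\end{lemma}

\begin{proof}
Write $f=f_1+f_2$ with $\wh{f_1}=\wh f\chi_\Omega$. Then
\[
\|f_1\|_\A\le C\|f_1\|_{L_2}\le C\|f_1|_\Y\|\le C(\|f|_\Y\|+\|f_2\|_\A).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_bound}
Let $\phi$ be an interpolator for $\Y$, let $f\in\A$, and let $a$ be as in \eqref{eq_normal}. Then $\|a\|\le C\lambda_\phi^{-1}\|f|_\Y\|$, and
\begin{gather*}
\|I_\phi f\|_\A\le C(1+\kappa_\phi)\|f|_\Y\|,\\
\|f-I_\phi f\|_\A\le C(1+\kappa_\phi)\dist_\A(f,V(\phi,\Y)).
\end{gather*}
\end{proposition}

\begin{proof}
Taking $b=a$ in \eqref{eq_normal} gives $\lambda_\phi\|a\|^2\le C\|f|_\Y\|\|a\|$. Hence $\|\wh\phi\,U_a\chi_{\Omega^c}\|_{W_2}\le C\kappa_\phi\|f|_\Y\|$, and Lemma \ref{lem_sampling} bounds $I_\phi f$. The last estimate is Lebesgue's lemma: $f-I_\phi f=(f-g)-I_\phi(f-g)$ for every $g\in V(\phi,\Y)$.
\end{proof}

Call a regular generator \emph{bell-shaped} if $\wh\phi$ is even and nonincreasing on $[0,\infty)$.

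\begin{proposition}\label{prop_kappa}
If $\Y$ is a CIS and $\phi$ is regular, then $\phi$ is an interpolator for $\Y$ and $\kappa_\phi\le C_\Y^2C_\phi$. If $\phi$ is bell-shaped, then also $\kappa_\phi\le2C_\Y^2$.
\end{proposition}

\begin{proof}
By \eqref{eq_riesz}, $C_\Y^2\lambda_\phi\ge\sum_k\inf_{Q_k}\wh\phi\ge\delta_\phi$. In the bell-shaped case, $\|\wh\phi\|_{L_\infty(Q_{\pm k})}\le\inf_{Q_{k-1}}\wh\phi$ for $k\ge1$, and we sum over $k$.
\end{proof}

\section{Recovery Criteria}\label{sect_recovery}

Let $(\phi_n)$ be a sequence of interpolators for $\Y$. Write $I_n:=I_{\phi_n}$ and $w_n:=\wh{\phi_n}$. We say that $(\phi_n)$ \emph{recovers} $V(\psi,\X)$ if $I_nf\to f$ in $L_2$ for every $f\in V(\psi,\X)$. The family is \emph{stable} if
\begin{enumerate}
\item[(S)] $\sup_n\kappa_{\phi_n}<\infty$.
\end{enumerate}

\begin{theorem}\label{thm_main}
Let $\X,\Y\subset\R^d$ be separated, let $\psi$ be a generator, and let $(\phi_n)$ satisfy \emph{(S)}. The following are equivalent.
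\begin{enumerate}[(i)]
\item $(\phi_n)$ recovers $V(\psi,\X)$.
\item For every $f\in V(\psi,\X)$, $I_nf\to f$ in $\A$, and hence in $L_p$ for all $2\le p\le\infty$.
\item $\dist_\A(\psi(\cdot-x),V(\phi_n,\Y))\to0$ for every $x\in\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i) and (iii). By Proposition \ref{prop_bound} the $I_n$ are uniformly bounded on $\A$, and (iii) gives convergence on a dense subset of $V(\psi,\X)$. So (iii) implies (ii).

Assume (i), and normalize $\lambda_{\phi_n}=1$. Write $\wh{I_nf}=w_nU_n$. The coefficients of $U_n\in\E_\Y$ are bounded in $\ell_2$ by Proposition \ref{prop_bound}. Let $D\supset\Omega$ be a finite union of cubes $Q_k$. By \eqref{eq_normal},
\[
\int_{D^c}w_n|U_n|^2=\int_{D^c}\wh f\,\overline{U_n}+\int_D(\wh f-w_nU_n)\overline{U_n}\le C\|\wh f\chi_{D^c}\|_{W_2}+o(1),
\]
with $C$ independent of $D$. The Cauchy--Schwarz inequality gives
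\begin{equation}\label{eq_cs}
\|w_nU_n\chi_{D^c}\|_{W_2}^2\le\|w_n\chi_{D^c}\|_W\int_{D^c}w_n|U_n|^2,
\end{equation}
and the first factor on the right is bounded by (S). Since $w_nU_n\to\wh f$ in $L_2(D)$,
\[
\limsup_n\|f-I_nf\|_\A\le\|\wh f\chi_{D^c}\|_{W_2}+C\|\wh f\chi_{D^c}\|_{W_2}^{1/2}.
\]
Letting $D$ increase to $\R^d$ proves (ii).
\end{proof}

Now let $\X$ and $\Y$ be CISs and let $\psi$ be regular. Put $M_\phi g:=\delta_\phi g/\wh\phi$ for $g\in L_2(\T)$. In our notation the hypotheses of \cite{HL} are the following, the last two for every $g$.
\begin{enumerate}
\item[(B1)] Each $\phi_n$ is regular.
\item[(B2)] $\sup_nC_{\phi_n}<\infty$.
\item[(B3)] $\|\chi_{\T^c}\,\delta_\psi^{-1}\wh\psi\,E_\X(M_\psi g-M_{\phi_n}g)\|_{W_2}\to0$.
\item[(B4)] $\|\chi_{\T^c}(\delta_{\phi_n}^{-1}w_nE_\Y M_{\phi_n}g-\delta_\psi^{-1}\wh\psi\,E_\X M_{\phi_n}g)\|_{W_2}\to0$.
\end{enumerate}
By Proposition \ref{prop_kappa}, (B1) and (B2) imply (S). For regular $\phi$ and $f\in\A$, define
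\[
\Delta_\phi(f):=\sum_{k\neq0}\big\|\wh f-\wh\phi\,E_\Y(\wh f/\wh\phi)\big\|_{L_2(Q_k)},
\]
and consider the condition
\begin{enumerate}
\item[(R)] $\Delta_{\phi_n}(\psi(\cdot-x))\to0$ for every $x\in\X$.
\end{enumerate}

\begin{theorem}\label{thm_cis}
If $\Y$ is a CIS, $\phi$ is regular and $f\in\A$, then
\[
\frac{c}{1+C_\phi}\,\Delta_\phi(f)\le\|f-I_\phi f\|_\A\le C(1+\kappa_\phi)\Delta_\phi(f).
\]
In particular, a family satisfying \emph{(B1)} and \emph{(B2)} recovers $V(\psi,\X)$ if and only if \emph{(R)} holds.
\end{theorem}

\begin{proof}
The formula $\wh{\Pi f}=\wh\phi\,E_\Y(\wh f/\wh\phi)$ defines a projection of $\A$ onto $V(\phi,\Y)$. By \eqref{eq_riesz} its norm is at most $1+C_\Y^2C_\phi$, and $\Delta_\phi(f)=\|f-\Pi f\|_\A$. The upper bound now follows from Proposition \ref{prop_bound}, and the lower bound from $f-\Pi f=(f-I_\phi f)-\Pi(f-I_\phi f)$. Theorem \ref{thm_main} gives the last assertion.
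\end{proof}

For $f\in V(\psi,\X)$ and $g=\wh f|_\T$, the quantity $\Delta_{\phi_n}(f)$ is at most the sum of those in (B3) and (B4). So Theorem \ref{thm_cis} contains the main theorem of \cite{HL}. The containment is strict: if $\X=\Y=\Z$, $\psi$ is a Gaussian and $w_n=(2+\cos\xi)\wh\psi$, then $I_nf=f$ on $V(\psi,\Z)$ although (B3) fails.

\section{Examples}\label{sect_examples}

\begin{example}[Convolution families]
Let $\X=\Y\subset\R^d$ be any separated set, and let $\psi$ be an interpolator for it. Every Gaussian qualifies \cite{NW}. Put $w_n=\wh\psi\,\rho(\cdot/n)$, where $\rho$ is continuous and $0\le\rho\le\rho(0)=1$. Then $\|w_n-\wh\psi\|_W\to0$, so $\lambda_{\phi_n}\to\lambda_\psi$. After discarding finitely many terms, (S) and Theorem \ref{thm_main}(iii) hold, and the family recovers $V(\psi,\X)$. This includes convolution of a non-bandlimited $\psi$ with $e^{-n|x|}$ on $\R$, which is excluded in \cite[Section 6.3]{HL}.
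\end{example}

For bandlimited functions there is also an estimate which does not involve $\kappa_\phi$. It combines Lemma \ref{lem_sampling} with the classical minimal norm property of kernel interpolants \cite{Wendland}.

\begin{proposition}\label{prop_flat}
If $\phi$ is an interpolator for $\Y$ and $\inf_\Omega\wh\phi>0$, then
\[
\|f-I_\phi f\|_\A^2\le C\|\wh\phi\chi_{\Omega^c}\|_W\int_\Omega|\wh f|^2/\wh\phi,\qquad f\in PW_\Omega.
\]
\end{proposition}

\begin{proof}
By \eqref{eq_normal}, $\int\wh\phi|U_a|^2=\int_\Omega\wh f\,\overline{U_a}$. The Cauchy--Schwarz inequality then gives $\int\wh\phi|U_a|^2\le\int_\Omega|\wh f|^2/\wh\phi$. The function $f-I_\phi f$ vanishes on $\Y$, and its transform is $-\wh\phi\,U_a$ off $\Omega$. Apply Lemma \ref{lem_sampling}, and then \eqref{eq_cs} with $\Omega$ in place of $D$.
\end{proof}

\begin{example}[Gaussians and balls]
Let $\Omega$ be the ball $|\xi|\le R$, and let $w_n=e^{-n|\xi|^2}$. Then $\|w_n\chi_{\Omega^c}\|_W\le Ce^{-nR^2}$, so
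\[
\|f-I_nf\|_\A^2\le C\int_\Omega|\wh f(\xi)|^2e^{-n(R^2-|\xi|^2)}d\xi\to0.
\]
Thus Gaussian interpolation recovers all of $PW_\Omega$ from every separated set of sampling, in every dimension. In \cite{BSS} this conclusion requires a Riesz basis for the ball.
\end{example}

\section{Interpolation at $\X\neq\Y$}\label{sect_pairs}

Our study of Problem \ref{P2} rests on the fact that a stable recovering family produces a nonnegative multiplier from $\E_\X$ to $\E_\Y$.

\begin{lemma}\label{lem_mult}
Suppose that $(\phi_n)$ satisfies \emph{(S)}, recovers $V(\psi,\X)$, and is normalized by $\lambda_{\phi_n}=1$. There is a function $m\ge0$ on $S:=\{\wh\psi>0\}$ such that $m>0$ a.e.\ on $S\setminus\Omega$ and
\[
me_x\in\E_\Y|_S\qquad\text{for every }x\in\X.
\]
If $w_n$ converges a.e.\ to a function $w$ with values in $[0,\infty]$, we may take $m=\wh\psi/w$.
\end{lemma}

\begin{proof}
Let $w_nU_{x,n}$ be the transform of $I_n\psi(\cdot-x)$. The coefficients of $U_{x,n}$ are bounded in $\ell_2$ by Proposition \ref{prop_bound}. Pass to a diagonal subsequence along which, for each $x$, $U_{x,n}$ converges weakly in $L_2^{\rm loc}$ to some $U_x\in\E_\Y$, and
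\[
q_{x,n}:=\frac{w_nU_{x,n}}{\wh\psi\,e_x}\to1\quad\text{a.e.\ on }S.
\]
Fix $x,x'\in\X$. By Egorov's theorem, $S$ is covered, up to a null set, by countably many bounded sets $K$ on which $q_{x,n}$ and $q_{x',n}$ converge uniformly. On such a set,
\[
\wh\psi/w_n=U_{x,n}\overline{e_x}/q_{x,n}\rightharpoonup U_x\overline{e_x}\quad\text{weakly in }L_2(K),
\]
and likewise for $x'$. The left side does not involve $x$, so $m:=U_x\overline{e_x}$ does not depend on $x$. The left side is also nonnegative, and by (S) it is at least $c\wh\psi$ off $\Omega$. Both inequalities pass to $m$. Finally, weak and a.e.\ limits agree.
\end{proof}

\begin{theorem}\label{thm_subset}
Let $\X,\Y\subset\R^d$ be separated and $\wh\psi>0$ a.e. If a stable family recovers $V(\psi,\X)$, then $\X\subset\Y$. Moreover, the function $m$ of Lemma \ref{lem_mult} lies in $\E_\Lambda$ for a set $\Lambda=-\Lambda$ with $\Lambda+\X\subset\Y$.
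\end{theorem}

\begin{proof}
We have $m\in\E_{\Y-x}$ for every $x\in\X$. So the inverse transform of $m$ is an atomic measure whose support $\Lambda$ satisfies $\Lambda+\X\subset\Y$. As $m$ is real, $\Lambda=-\Lambda$. If $0\notin\Lambda$, then $\int m|\wh\beta|^2=0$ for a nonzero test function $\beta$ of sufficiently small support. This is impossible, because $\wh\beta\ne0$ a.e., $m\ge0$, and $m>0$ off the bounded set $\Omega$. Hence $0\in\Lambda$ and $\X\subset\Y$.
\end{proof}

Conversely, if $\X\subset\Y$ and $\psi$ is an interpolator for $\Y$, the constant family $\phi_n=\psi$ recovers $V(\psi,\X)$. For bandlimited $\psi$ there are other possibilities. Given CISs $\X,\Y$ and $\tau>0$, consider the condition
\begin{enumerate}
\item[(G$_\tau$)] There is an even function $r\ge0$ on $\Sigma_\Y+(-\tau,\tau)$, constant on each connected component, such that $r\Gamma_\Y$ is a nonzero multiple of $\Gamma_\X$.
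\end{enumerate}

\begin{theorem}\label{thm_pairs}
Let $\X,\Y$ be CISs, let $\psi$ be regular, and let $0<\tau<\infty$.
\begin{enumerate}[(i)]
\item If $\wh\psi>0$ a.e.\ on $(-\pi-\tau,\pi+\tau)$ and some stable family recovers $V(\psi,\X)$, then \emph{(G$_\tau$)} holds.
\item If $\wh\psi=0$ off $[-\pi-\tau,\pi+\tau]$ and \emph{(G$_\tau$)} holds, then some family satisfying \emph{(B1)} and \emph{(B2)} recovers $V(\psi,\X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Sigma=\Sigma_\Y$.

(i) Only finitely many gaps of $\Sigma$ are longer than $\tau$. So we may choose $0<\tau'<\tau$ such that no gap has length in $[2\tau',2\tau)$. Let $m$ be given by Lemma \ref{lem_mult}. Convolve it with a smooth bump function which is positive exactly on $(\tau'-\tau,\tau-\tau')$, obtaining $\widetilde m$. On $(-\pi-\tau',\pi+\tau')$ the function $\widetilde m$ is smooth and nonnegative, and it is positive where $|\xi|\ge\pi$. Moreover $\widetilde me_x$ is still the restriction of an element of $\E_\Y$, since it is the convolution of $me_x$ with a modulated bump.

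Put $b(s):=\widetilde m(-s)$. By Lemma \ref{lem_gen}(iv), for $|t|<\tau'$ and $x\in\X$,
\[
0=\big(\Gamma_\Y*(\widetilde me_x)\big)(-t)=e^{ixt}\big\langle\Gamma_\Y(s),\,b(s+t)e^{ixs}\big\rangle.
\]
Lemma \ref{lem_gen}(i), applied to $\X$, now provides scalars $\mu(t)$ with
\begin{equation}\label{eq_functional}
b(\cdot+t)\,\Gamma_\Y=\mu(t)\,\Gamma_\X,\qquad|t|<\tau'.
\end{equation}
One of $b(\pi+t)$ and $b(-\pi+t)$ is positive, and $\pm\pi\in\Sigma$. Hence $\mu(t)\ne0$.

By \eqref{eq_functional} and Lemma \ref{lem_gen}(iii), $b(s+t)/\mu(t)=b(s)/\mu(0)$ for $s\in\Sigma$. Reflecting and conjugating \eqref{eq_functional} at $t=0$ gives $b(-\,\cdot)\Gamma_\Y=\overline{\mu(0)}\,\Gamma_\X$, and therefore $b(-s)/\overline{\mu(0)}=b(s)/\mu(0)$ on $\Sigma$. Taking absolute values, with $\nu(t):=|\mu(t)/\mu(0)|>0$, we obtain
\[
b(s+t)=b(s)\nu(t),\qquad b(-s)=b(s),\qquad s\in\Sigma,\ |t|<\tau'.
\]
Suppose that $s,s'\in\Sigma$ and $s'-s=2t$ with $|t|<\tau'$. Evaluating $b$ at $s+t=s'-t$ and at $-s-t=-s'+t$ yields
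\[
b(s)\nu(t)=b(s')\nu(-t),\qquad b(s)\nu(-t)=b(s')\nu(t).
\]
Multiplying these identities shows that $b(s)=b(s')$.

By the choice of $\tau'$, two points of $\Sigma$ in the same component of $\Sigma+(-\tau,\tau)$ are joined by finitely many such steps. So $b$ agrees on $\Sigma$ with an even function $r\ge0$ which is constant on the components. By Lemma \ref{lem_gen}(iii), $r\Gamma_\Y=b\Gamma_\Y=\mu(0)\Gamma_\X$.

(ii) The function $r$ takes finitely many values; extend it by zero. It equals $r(\pi)$ for $\pi\le|\xi|<\pi+\tau$, and $r(\pi)>0$ because $\pi\in\Sigma_\X$. Hence
\[
w_n:=\wh\psi/(r+1/n)
\]
satisfies (B1) and (B2). Let $x\in\X$. For $|t|<\tau$ we have $r(t-s)=r(s)$ for $s$ near $\Sigma$. So $\Gamma_\Y*(re_x)=(r\Gamma_\Y)*e_x=0$ on $(-\tau,\tau)$. By Lemma \ref{lem_gen}(iv), $E_\Y(re_x)=re_x$ on $(-\pi-\tau,\pi+\tau)$. Off $\T$ we therefore have
\[
w_nE_\Y(\wh\psi e_x/w_n)=\frac{\wh\psi}{r(\pi)+1/n}\Big(r(\pi)e_x+\frac1nE_\Y e_x\Big),
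\]
which tends to $\wh\psi e_x$ in the norm of $W_2$. This is (R), and Theorem \ref{thm_cis} applies.
\end{proof}

\begin{corollary}\label{cor_threshold}
Let $\psi$ be regular and let $\X,\Y$ be CISs.
\begin{enumerate}[(i)]
\item If $\wh\psi>0$ a.e.\ on $(-\sigma,\sigma)$ for some $\sigma>3\pi/2$, then a stable family recovering $V(\psi,\X)$ exists if and only if $\Y=\X$.
\item If $\wh\psi=0$ off $[-3\pi/2,3\pi/2]$, then a stable family recovers $V(\psi,\Z)$ on $\Y=\{j+(-1)^j/6:j\in\Z\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\Y=\X$, take $\phi_n=\psi$. Conversely, (G$_\tau$) holds with some $\tau>\pi/2$. Each point of $\Sigma_\Y$ is within distance $\pi<2\tau$ of $\pi$ or $-\pi$, so $r$ is constant. Thus $G_\X$ and $G_\Y$ are proportional and have the same zeros.

(ii) The set $\Y$ is a CIS by Kadec's theorem. By Lemma \ref{lem_gen}(i), up to constant factors $G_\Y=\sin\pi z-\frac12$ and $G_\Z=\sin\pi z$. So $\Sigma_\Y=\{-\pi,0,\pi\}$, and (G$_{\pi/2}$) holds with $r=0$ on the middle component and $r=1$ on the other two.
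\end{proof}

\section{Inverse Theorems}\label{sect_inverse}

Examples in \cite[Section 8]{HL} show that recovery does not always force $\phi_n\to\psi$. For bell-shaped kernels we can say precisely what it does force.

The periods of a CIS $\X$, that is, the $t$ with $\X+t=\X$, form a group which is either $\{0\}$ or $p\Z$ with $p>0$. In the second case $p\ge1$, since by \eqref{eq_riesz} no nonzero locally square integrable function of period $2\pi/p$ vanishes on $\T$. For regular $\phi$ and $p\geq1$, the function $P_p\wh\phi$ is bounded above and away from zero, and we set
\[
K_p\phi:=\wh\phi/P_p\wh\phi,\qquad\text{so that}\qquad P_pK_p\phi=1,\quad\int K_p\phi=2\pi/p.
\]

\begin{theorem}\label{thm_bell}
Let $\X,\Y$ be CISs, let $\psi$ be regular, and let every $\phi_n$ be bell-shaped.
\begin{enumerate}[(i)]
\item If $\wh\psi=0$ a.e.\ off $\T$, so that $V(\psi,\X)=PW_\pi$, then recovery holds if and only if
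\[
\lim_{n\to\infty}\frac1{w_n(\pi-\eps)}\int_{\pi+\eps}^\infty w_n=0\qquad\text{for every }0<\eps<\pi.
\]
\item For every other $\psi$, recovery holds if and only if \emph{(B2)} and \emph{(R)} hold.
\item If $\wh\psi>0$ a.e., recovery holds if and only if $\Y=\X$ and one of the following is true.
\begin{enumerate}[(a)]
\item $\X$ has no nonzero period, and there are constants $c_n>0$ such that $c_nw_n\to\wh\psi$ in $L_1(\{|\xi|>\eps\})$ for every $\eps>0$.
\item $\X$ has least period $p$, and $K_p\phi_n\to K_p\psi$ in $L_1(\R)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (S) holds by Proposition \ref{prop_kappa}. So recovery implies convergence in $\A$, and $\Delta_{\phi_n}(f)\to0$ implies $I_nf\to f$. For a given $f$ we write $\wh{I_nf}=w_nU_n$, and $a_n$ for the coefficients of $U_n$.

\emph{Proof of} (i). Assume recovery, and take $\wh f=\chi_J$ with $J=(\pi-\eps,\pi)$. Convergence on $J$ gives $w_n(\pi-\eps)\|a_n\|\ge c$ for large $n$. For $k\geq0$, the interval $\T-\eps-2\pi k$ misses $J$, and $w_n\ge w_n(\pi+\eps+2\pi k)$ there. By \eqref{eq_riesz},
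\[
\|a_n\|\int_{\pi+\eps}^\infty w_n\le2\pi\|a_n\|\sum_{k\ge0}w_n(\pi+\eps+2\pi k)\le C\|f-I_nf\|_\A\to0.
\]
Dividing gives the stated limit.

Conversely, the $I_n$ are uniformly bounded, so we may assume that $\wh f$ is supported in $|\xi|\le\pi-\eps_0$. Normalize $w_n(\pi-\eps_0)=1$. Then $w_n\le1$ off $\T$, and $\int_{\pi+\eps}^\infty w_n\to0$ for every $\eps>0$. By monotonicity, $w_n\to0$ pointwise for $|\xi|>\pi$, and $\sum_{|k|\ge2}\|w_n\|_{L_\infty(Q_k)}\to0$. The functions $\wh f/w_n$ are dominated by $|\wh f|$, so Helly's selection theorem shows that they form a relatively compact set in $L_2(\T)$. Their extensions $E_\Y(\wh f/w_n)$ are then relatively compact in $L_2(Q_{\pm1})$, and uniformly bounded in every $L_2(Q_k)$. It follows that $\Delta_{\phi_n}(f)\to0$.

\emph{Proof of} (ii). By Theorem \ref{thm_cis} we need only show that recovery implies (B2). Take $f=\psi(\cdot-x)$, and $k\ne0$ such that $\wh\psi\not\equiv0$ on $Q_k$. As $w_n\le\delta_{\phi_n}$ a.e.\ on $Q_k$, for large $n$ we have
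\begin{equation}\label{eq_lower}
c\le\|w_nU_n\|_{L_2(Q_k)}\le C\delta_{\phi_n}\|a_n\|\le C\delta_{\phi_n}/\lambda_{\phi_n}.
\end{equation}
So $C_{\phi_n}=\kappa_{\phi_n}\lambda_{\phi_n}/\delta_{\phi_n}$ is bounded.

\emph{Necessity in} (iii). Theorem \ref{thm_subset} gives $\X\subset\Y$. One CIS cannot properly contain another, so $\X=\Y$. Normalize $\lambda_{\phi_n}=1$, and take $f=\psi(\cdot-x)$. Since $w_n\le C$ off $\T$, the first inequality in \eqref{eq_lower} gives $\|a_n\|\ge c$ for large $n$. Hence
\[
\sum_{|k|>N}\inf_{Q_k}w_n\le C\sum_{|k|>N}\|w_nU_n\|_{L_2(Q_k)}.
\]
The right side tends to $0$ uniformly in $n$ as $N\to\infty$, because $w_nU_n$ converges in $W_2$. By monotonicity, the tails of $\int w_n$ are uniformly small, as are the tails of the series $P_pw_n$.

By Helly's theorem, every subsequence has a further subsequence along which $w_n$ converges pointwise to some $w$ with values in $[0,\infty]$. By Lemma \ref{lem_mult} and Theorem \ref{thm_subset}, $m=\wh\psi/w$ lies in $\E_\Lambda$, where $\X\pm\Lambda\subset\X$. So $\Lambda$ consists of periods of $\X$. Thus $m$ is constant in case (a), and has period $2\pi/p$ in case (b). It is positive a.e.\ off $\T$, hence a.e. Therefore $w$ is finite a.e., and by monotonicity it is finite on $\R\setminus\{0\}$.

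In case (a) we conclude that $w_n\to\wh\psi/m$ in $L_1(\{|\xi|>\eps\})$. The constants $c_n=\int_{\T^c}\wh\psi\big/\int_{\T^c}w_n$ then work along every such subsequence, and so along the whole sequence. In case (b), $P_pw_n\to m^{-1}P_p\wh\psi$ a.e., so $K_p\phi_n\to K_p\psi$ a.e. These nonnegative functions have equal integrals, and Scheff\'e's lemma gives convergence in $L_1$. This limit also does not depend on the subsequence.

\emph{Sufficiency in} (iii). In case (a) we may take $c_n=1$. By monotonicity, for large $n$ we have $w_n\ge c$ on $\T$ and $w_n\le C$ off $\T$, and $\sum_{|k|>N}\|w_n\|_{L_\infty(Q_k)}\to0$ uniformly as $N\to\infty$. Bounded convergence gives $\|(w_n-\wh\psi)\chi_{\T^c}\|_{W_2}\to0$, and also $\wh\psi e_x/w_n\to e_x$ in $L_2(\T)$. Since $E_\X e_x=e_x$, (R) follows.

In case (b), let $f=\psi(\cdot-x)$ and $\wh{g_n}:=(K_p\phi_n)(P_p\wh\psi)e_x$. Then $g_n\in V(\phi_n,\X)$, since $P_p\wh\psi/P_pw_n$ is bounded and has period $2\pi/p$. We have
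\[
P_p|\wh f-\wh{g_n}|\le CD_n,\qquad D_n:=P_p|K_p\phi_n-K_p\psi|\le2.
\]
Now $D_n\to0$ in $L_1(0,2\pi/p)$, hence in $L_2(0,2\pi/p)$. Thus $\|f-g_n\|_{L_2}\to0$. As $\X$ is a finite union of cosets of $p\Z$, \eqref{eq_parseval} gives $\|(f-g_n)|_\X\|\to0$. By Proposition \ref{prop_bound}, $f-I_nf=(f-g_n)-I_n(f-g_n)\to0$ in $L_2$. Uniform boundedness extends this to all of $V(\psi,\X)$.
\end{proof}

\section{Recovery without Stability}\label{sect_unstable}

\subsection{Cardinal Interpolation}
On the integers, the fiberwise description of shift-invariant spaces \cite{BDR} makes (S) unnecessary. Up to a constant factor, $K_1\phi$ is the transform of the cardinal function of $\phi$. The next theorem extends \cite[Propositions 6 and 8]{HL} to a characterization.

\begin{theorem}\label{thm_cardinal}
Let $\Y=\Z$, let $\X\subset\R$ be separated, and let $\psi$ and all $\phi_n$ be regular. Then $(\phi_n)$ recovers $V(\psi,\X)$ if and only if $K_1\phi_n\to K_1\psi$ in $L_1(\R)$, and $k\X\subset\Z$ for every $k$ such that $\wh\psi\not\equiv0$ on $Q_k$.
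\end{theorem}

\begin{proof}
By \eqref{eq_parseval}, $\wh{I_nf}=(K_1\phi_n)P_1\wh f$. Assume recovery, and take $f=\psi(\cdot-x)$. Every subsequence has a further subsequence along which $(K_1\phi_n)P_1\wh f\to\wh\psi e_x$ a.e. Since $\wh\psi>0$ on $\T$, the periodic function $P_1\wh f$ is nonzero a.e. Hence $K_1\phi_n\to\wh\psi e_x/P_1\wh f$ a.e., and this limit is nonnegative. Comparing its values at $\xi\in\T$ and $\xi+2\pi k$ shows that $e^{-2\pi ikx}=1$ whenever $\wh\psi\not\equiv0$ on $Q_k$. The limit is therefore $K_1\psi$, and Scheff\'e's lemma applies.

Conversely, the condition on $\X$ gives $\wh f=(K_1\psi)P_1\wh f$ for each $f=\psi(\cdot-x)$, and hence on all of $V(\psi,\X)$. With $D_n:=P_1|K_1\phi_n-K_1\psi|\le2$, dominated convergence gives $\|f-I_nf\|_{L_2}\le\|D_nP_1\wh f\|_{L_2(\T)}\to0$.
\end{proof}

\subsection{Two Counterexamples}
For a general CIS, (S) cannot be omitted from Theorem \ref{thm_main}, nor (B2) from Theorem \ref{thm_cis}.

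\begin{proposition}\label{prop_counter}
Let $\wh\psi=\chi_\T$. There are a CIS $\X=\Y$ and regular generators $\phi_n$ which satisfy \emph{(R)}, and hence Theorem \ref{thm_main}(iii), but do not recover $PW_\pi$.
\end{proposition}

\begin{proof}
Take $\Y=2\Z\cup(2\Z+\gamma)$ with $\gamma\in(3/4,5/4)$ irrational. Then $\E_\Y$ consists of the functions $u+e_\gamma v$, where $u,v\in L_2^{\rm loc}$ have period $\pi$. Let $z=e^{-i\pi\gamma}$, and choose integers $k=k_n\ge1$ with $1>\eps:=|1-z^k|\to0$. With $J=(0,\eps^6)$, put
\[
w_n:=\chi_{\T\setminus(J-\pi)}+\eps^2\chi_{J-\pi}+\chi_{J+\pi k}.
\]
Multiplication by $\chi_{J+\pi\Z}$ commutes with $E_\Y$. So $\Delta_{\phi_n}(\psi(\cdot-x))\le C\eps^{-2}|J|^{1/2}\to0$, which is (R).

Define $U\in\E_\Y$ by $U(\xi+\pi l)=z^l-(1+z^k)/2$ for $\xi\in J$ and $l\in\Z$, and $U=0$ elsewhere. Let $\wh g=w_nU$. Then $\wh g$ equals $(1-z^k)/2$ on $J$ and $(z^k-1)/2$ on $J+\pi k$. It is $O(\eps^2)$ on $J-\pi$, and zero elsewhere. Thus $\|g\|_{L_2}\ge\eps|J|^{1/2}/2$.

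On the other hand, $P_2\wh g$ and $P_2(\wh g\,\overline{e_\gamma})$ are both $O(\eps^2)$ on $J$, the latter because $(1-z^k)(1-\overline z^k)=\eps^2$. By \eqref{eq_parseval}, $\|g|_\Y\|\le C\eps^2|J|^{1/2}$. If $f\in PW_\pi$ has the same samples as $g$, then $\|I_nf\|_{L_2}=\|g\|_{L_2}\ge c\eps^{-1}\|f\|_{L_2}$. The Banach--Steinhaus theorem rules out recovery.
\end{proof}

The rigidity in Theorem \ref{thm_subset} and Corollary \ref{cor_threshold} also fails without (S). We displace the integers by a Riesz product, and use weights under which one of its factors almost vanishes.

\begin{theorem}\label{thm_wild}
Let $\psi$ be a regular generator with $\|e^{|\xi|}\wh\psi\|_W<\infty$, for instance a Gaussian. There are a CIS $\Y$ disjoint from $\Z$ and regular generators $\phi_n$ such that $I_nf\to f$ in $\A$ for every $f\in V(\psi,\Z)$.
\end{theorem}

\begin{proof}
Put $\eta_k:=2\pi/(k+1)!$ and $\eps_k:=2^{-k-2}$. For a parameter $0<\theta\le1/(3e)$, to be fixed later, let
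\[
h(j):=\theta\prod_{k\ge1}(1-2\eps_k\cos\eta_kj),\qquad y_j:=j+h(j),\qquad j\in\Z.
\]
Then $0<h(j)\le\theta\sqrt e<1/4$, so $\Y=(y_j)$ is a CIS disjoint from $\Z$. Identify $L_2(\T)$ with the $2\pi$-periodic functions. The operator $He_j:=h(j)e_j$ is the norm convergent product
\[
H=\theta\prod_{k\ge1}\big(1-\eps_k(S_k+S_k^{-1})\big),\qquad S_ku:=u(\cdot+\eta_k).
\]
For $n\geq1$ define $\beta_n>0$ by $2\eps_n\cosh\beta_n=1$, so that $e^{\beta_n}\le\eps_n^{-1}=2^{n+2}$. Put
\[
m_n(\xi):=\exp\big(\beta_n\dist(\xi,\eta_{n-1}\Z)/\eta_n\big),\qquad w_n:=\wh\psi/m_n.
\]
The function $m_n$ is continuous, positive and $2\pi$-periodic, so $\phi_n$ is regular.

\emph{Step 1: the operators $H_n:=m_n^{-1}Hm_n$ have norm at most $3e\theta$ and tend to $0$ strongly.} We have $H_n=\theta\prod_kF_{n,k}$, with the commuting factors
\[
F_{n,k}u=u-\rho_{n,k}^+S_ku-\rho_{n,k}^-S_k^{-1}u,\qquad\rho_{n,k}^\pm:=\eps_k\,m_n(\cdot\pm\eta_k)/m_n.
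\]
If $k<n$, then $\eta_k$ is a period of $m_n$, so $\rho_{n,k}^\pm=\eps_k$. If $k>n$, then $\eta_k/\eta_n\le1/(n+2)$, so $\rho_{n,k}^\pm\le2\eps_k$. Finally, $\rho_{n,n}^\pm\le1$. Thus $\|F_{n,n}\|\le3$ and $\prod_{k\ne n}\|F_{n,k}\|\le\prod_k(1+4\eps_k)\le e$. This proves the norm bound, and also that $\|H_nu\|\le e\theta\|F_{n,n}u\|$.

Unless $\xi$ is within $\eta_n$ of $\frac12\eta_{n-1}\Z$, we have $\rho_{n,n}^+(\xi)+\rho_{n,n}^-(\xi)=2\eps_n\cosh\beta_n=1$. The exceptional set has measure at most $8\pi/(n+1)$ in $\T$. So $F_{n,n}u\to0$ in $L_2(\T)$ for continuous periodic $u$, and by density for all $u$.

\emph{Step 2: parametrizing the spaces.} For $u\in L_2(\T)$, write $m_nu=\sum_ja_je_j$, and set $T_nu:=\sum_ja_j\phi_n(\cdot-y_j)$. Expanding $e^{-ih(j)\xi}$ in its Taylor series gives
\[
\wh{T_nu}(\xi)=\wh\psi(\xi)\sum_{l\ge0}\frac{(-i\xi)^l}{l!}(H_n^lu)(\xi).
\]
Define $T$ by $\wh{Tu}=\wh\psi u$; it maps $L_2(\T)$ onto $V(\psi,\Z)$. The hypothesis on $\psi$ makes $K:=\sum_{l\ge1}\|\xi^l\wh\psi\|_W/l!$ finite. Since $\|H_n\|\le1$,
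\begin{equation}\label{eq_Tn}
\|T_nu-Tu\|_\A\le K\|H_nu\|_{L_2(\T)}\to0.
\end{equation}

\emph{Step 3: interpolation.} Let $R_\Y f:=(f(y_j))_j$ and $R_\Z f:=(f(j))_j$. These maps are bounded from $\A$ to $\ell_2$, uniformly in $\theta$. The operator $R_\Z T$ is invertible, because $P_1\wh\psi$ is bounded above and away from zero. Expanding $(Tu)(j+h(j))$ in powers of $h(j)$ gives $\|R_\Y T-R_\Z T\|\le CK\theta$. By \eqref{eq_Tn} and Step 1, $\|R_\Y T_n-R_\Z T\|\le CK\theta$ for all $n$.

Fix $\theta$ so small that the operators $R_\Y T_n$ have uniformly bounded inverses. Then $I_n=T_n(R_\Y T_n)^{-1}R_\Y$ is uniformly bounded on $\A$. Since $I_nT_nu=T_nu$, \eqref{eq_Tn} gives
\[
Tu-I_nTu=(Tu-T_nu)-I_n(Tu-T_nu)\to0\quad\text{in }\A.\qedhere
\]
\end{proof}

\section{Remarks}

Our criteria carry no side condition for bell-shaped kernels on any CIS, and for all regular kernels on $\Z$. We do not have an explicit criterion for arbitrary regular kernels on an arbitrary CIS. Proposition \ref{prop_counter} shows that such a criterion must involve more than approximation by the spaces $V(\phi_n,\Y)$. Theorem \ref{thm_wild} shows that it must admit pairs $\X,\Y$ which no stable family allows.

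The proof of Theorem \ref{thm_pairs} depends on the generating function, and so is confined to one variable. Theorem \ref{thm_subset} settles the case $\wh\psi>0$ in every dimension, but we do not know what replaces the threshold $3\pi/2$ for bandlimited generators on $\R^d$.

\begin{thebibliography}{99}

\bibitem{BSS} B. A. Bailey, Th. Schlumprecht and N. Sivakumar, Nonuniform sampling and recovery of multidimensional bandlimited functions by Gaussian radial-basis functions, \emph{J. Fourier Anal. Appl.} 17 (2011), 519--533.

\bibitem{BBG} A. Baranov, Yu. Belov and K. Gr\"ochenig, Complete interpolating sequences for the Gaussian shift-invariant space, arXiv:2112.01248.

\bibitem{BDR} C. de Boor, R. A. DeVore and A. Ron, Approximation from shift-invariant subspaces of $L_2(\R^d)$, \emph{Trans. Amer. Math. Soc.} 341 (1994), 787--806.

\bibitem{GRS} K. Gr\"ochenig, J. L. Romero and J. St\"ockler, Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions, \emph{Invent. Math.} 211 (2018), 1119--1148.

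\bibitem{Hamm} K. Hamm, Nonuniform sampling and recovery of bandlimited functions in higher dimensions, arXiv:1411.5610.

\bibitem{HL} K. Hamm and J. Ledford, On the structure and interpolation properties of quasi shift-invariant spaces, \emph{J. Funct. Anal.} 274 (2018), 1959--1992; arXiv:1703.01533.

\bibitem{Kahane} J.-P. Kahane, \emph{Lectures on Mean Periodic Functions}, Tata Institute, Bombay, 1959.

\bibitem{L} J. Ledford, Recovery of Paley--Wiener functions using scattered translates of regular interpolators, \emph{J. Approx. Theory} 173 (2013), 1--13.

\bibitem{LM} Yu. Lyubarskii and W. R. Madych, The recovery of irregularly sampled band limited functions via tempered splines, \emph{J. Funct. Anal.} 125 (1994), 201--222.

\bibitem{NW} F. J. Narcowich and J. D. Ward, Norm estimates for the inverses of a general class of scattered-data radial-function interpolation matrices, \emph{J. Approx. Theory} 69 (1992), 84--109.

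\bibitem{OC} J. Ortega-Cerd\`a, There are no Riesz bases of exponentials in balls and triangles, arXiv:2609.18426.

\bibitem{SS} Th. Schlumprecht and N. Sivakumar, On the sampling and recovery of bandlimited functions via scattered translates of the Gaussian, \emph{J. Approx. Theory} 159 (2009), 128--153.

\bibitem{Schoenberg} I. J. Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, Philadelphia, 1973.

\bibitem{UZ1} A. Ulanovskii and I. Zlotnikov, Sampling in quasi shift-invariant spaces and Gabor frames generated by ratios of exponential polynomials, arXiv:2402.03090.

\bibitem{UZ2} A. Ulanovskii and I. Zlotnikov, Stability of shifts, interpolation, and crystalline measures, arXiv:2410.08682.

\bibitem{Wan} Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.

\bibitem{Wendland} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{Young} R. M. Young, \emph{An Introduction to Nonharmonic Fourier Series}, revised first edition, Academic Press, 2001.

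\end{thebibliography}

\end{document}
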